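\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{{\rm Tr}}

\begin{document}
\title{On the nonlinearity of arbitrary functions with the maximal number of bent components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n=2m$ and let $F:\F_2^n\to\F_2^n$ have the maximal number $2^n-2^m$ of bent components. Anbar, Kalayc\i, Meidl and M\'erai proved that $F$ has nonlinearity at most $2^{n-1}-2^{\lfloor (n+m)/2\rfloor}$, provided that $F$ is plateaued. Without any such assumption we prove the bound $2^{n-1}-2^m\lceil 2^{m/2-1}+\frac14\rceil$. It improves the fourth moment bound and gives the best possible nonlinearity for $n=6$ and $n=10$. For odd $m$ we prove the sharp bound of Anbar et al.\ for functions that need not be plateaued, in each of the following cases: the non-bent components have $m-1$ independent common linear structures, $F$ is affine on one $m$-dimensional flat, or the bent complement is a bivariate polynomial over $\F_{2^m}$ of degree at most $2^{m/5-1}$. Finally, if $m/t$ is a power of $2$, we construct functions into $\F_2^{m+t}$ with the maximal number of bent components and nonlinearity $2^{n-1}-2^{\lfloor (n+t)/2\rfloor}$, which is optimal for $t=1$. Whether the bound of Anbar et al.\ holds for all $F$ remains open.
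\end{abstract}

\section{Introduction}

Let $\V_n$ be an $n$-dimensional vector space over $\F_2$ with an inner product $\langle\,,\rangle$. The {\it components} of $F:\V_n\to\V_k$ are the Boolean functions $\langle v,F(x)\rangle$, $v\ne0$. The {\it Walsh transform} and the {\it nonlinearity} of $F$ are
\[ \W_F(u,v)=\sum_{x\in\V_n}(-1)^{\langle v,F(x)\rangle+\langle u,x\rangle},\qquad
\N_F=2^{n-1}-\frac12\max_{u,\;v\ne0}|\W_F(u,v)|. \]
A component is {\it $s$-plateaued} if its Walsh coefficients lie in $\{0,\pm2^{(n+s)/2}\}$, and {\it bent} if this holds with $s=0$. If every component is $s$-plateaued for some $s$, then $F$ is {\it plateaued}. We write $D_hF(x)=F(x+h)+F(x)$, and $\delta_F(h,c)$ for the number of solutions of $D_hF(x)=c$. A Boolean function $f$ is bent if and only if $D_hf$ is balanced for all $h\ne0$.

Throughout, $n=2m$ and $q=2^m$. By $\T_s$ we denote the absolute trace of $\F_{2^s}$, and by $\T^m_s$ the trace from $\F_{2^m}$ to $\F_{2^s}$. By Nyberg's bound \cite{nyb}, a function on $\V_n$ with more than $m$ output bits has non-bent components. Their least possible number was found by Pott et al.\ for $t=m$, and by Zheng et al.\ in general.

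\begin{fact}[\cite{ppmb,zpkll}]\label{max}
A function $F:\V_n\to\V_{m+t}$ has at most $2^{m+t}-2^t$ bent components. In the case of equality, the $v$ for which $\langle v,F\rangle$ is not bent form a subspace of dimension $t$.
\end{fact}

After a linear change of the output coordinates, a function with the maximal number of bent components therefore has the form
\begin{equation}\label{normal}
F=(G,C):\V_n\to\V_m\times\V_t,\qquad \langle a,G\rangle+\langle b,C\rangle\ \text{ bent for all } a\ne0\text{ and all } b.
\end{equation}
We always write $F$ in this way, and call $C$ the {\it bent complement}. Unless stated otherwise, $t=m$. Question 5 in \cite{ppmb} asks for the best nonlinearity of these functions. For plateaued functions it was answered by Anbar, Kalayc\i, Meidl and M\'erai.

\begin{fact}[{\cite[Theorem 1]{akmm}}]\label{plat}
If $F:\V_n\to\V_n$ is plateaued and has the maximal number of bent components, then
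\begin{equation}\label{sharp}
\N_F\le 2^{n-1}-2^{\lfloor\frac{n+m}{2}\rfloor},
\end{equation}
and this bound is attained.
\end{fact}

Xie and Ouyang \cite{xo} verified \eqref{sharp} for some non-plateaued functions of the form $x^{2^e}h(\T^n_m(x))$ with a monomial $h$, and asked whether it holds in general. Xie, Ouyang and Zhang \cite{xoz} list this question as open. They give bounds for certain functions commuting with the Frobenius map, based on the fourth moment of the Walsh transform and on the size of the image. For arbitrary $F$, the fourth moment argument of \cite{akmm} yields
\begin{equation}\label{old}
\N_F\le 2^{n-1}-2^{m-1}\sqrt{2^m+2},
\end{equation}
and we are not aware of a better general bound. The step from \eqref{old} to \eqref{sharp} uses that the largest Walsh coefficient is a power of $2$, which in general is false.

In Section \ref{sec2} we improve \eqref{old} for all functions with the maximal number of bent components (Theorem \ref{general}). This settles Question 5 of \cite{ppmb} for $n=6$ and $n=10$. In Section \ref{sec3} we bound $\N_F$ in terms of the linear structures of the bent complement (Theorem \ref{kernel}). For odd $m$ this proves \eqref{sharp} for a class which contains the constructions in \cite{akmm,mztz,ppmb,xo,zpkll}. In Section \ref{sec4} we show that functions of positive nonlinearity whose bent complement has small polynomial degree belong to this class (Theorem \ref{lowdeg}). In Section \ref{sec5} we construct functions outside the class, and treat $t<m$. We do not prove \eqref{sharp} for all $F$.

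\section{A bound for all functions with the maximal number of bent components}
\label{sec2}

We first collect two divisibility properties, for which we claim no novelty. Part (i) is contained in \cite[Lemma 2.2]{bin}, and derivatives are also treated in \cite[Section 2.2]{bin}. The proof of (i) given here is Nyberg's parity argument.

\begin{lemma}\label{div}
Let $F=(G,C)$ be as in \eqref{normal}, with any $t\ge1$.
\begin{itemize}
\item[(i)] All values $\W_C(u,b)$ are divisible by $2q$.
\item[(ii)] For $h\ne0$ and all $g,c$ we have $\delta_C(h,c)=q\,\delta_F(h,(g,c))$. In particular, all values $\delta_C(h,c)$ are divisible by $2q$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have
\[ \W_C(u,b)+\sum_{a\ne0}\W_F(u,(a,b))=q\sum_{x:\,G(x)=0}(-1)^{\langle b,C(x)\rangle+\langle u,x\rangle}, \]
and each of the $q-1$ terms with $a\ne0$ is $\pm q$. Hence $\W_C(u,b)/q$ is an integer congruent to $|G^{-1}(0)|+1$ modulo $2$. Its parity does not depend on $(u,b)$, and $\W_C(0,0)/q=q$ is even.

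(ii) By the orthogonality of characters,
\[ \delta_F(h,(g,c))=\frac1{q2^t}\sum_{a,b}\sum_x(-1)^{\langle a,D_hG(x)+g\rangle+\langle b,D_hC(x)+c\rangle}. \]
The inner sum vanishes for $a\ne0$, and the terms with $a=0$ give $\delta_C(h,c)/q$. The last claim follows since $\delta_F(h,\cdot)$ is even for $h\neq0$, and $\delta_C(0,c)\in\{0,q^2\}$.
\end{proof}

The following notation applies to an arbitrary function $C:\V_n\to\V_m$. Let $U=\V_n\times\V_m$, so that $|U|=q^3$, and let $S\subset U$ be the graph of $C$. For $z\in U$ let $r_k(z)$ be the number of $k$-tuples of elements of $S$ with sum $z$. Thus $r_2=\delta_C$. Put
\[ \psi=\frac{r_2}{q}-1,\qquad \phi=\frac{r_3}{q^3}-1,\qquad \mu=\frac1{q^3}\sum_U\psi^2,\qquad
L=\frac1q\max_{u,\;b\ne0}|\W_C(u,b)|. \]
Besides the fourth moment of the Walsh transform, which corresponds to $\mu$, we use the third moment of $r_2$. For such higher moments in additive combinatorics see \cite{ss}.

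\begin{lemma}\label{moments}
For every $C:\V_n\to\V_m$ we have $\sum_U\psi=\sum_U\phi=0$, and
\begin{itemize}
\item[(i)] $\mu q^2\le(q-1)L^2$, with equality if and only if $|\W_C(u,b)|\in\{0,qL\}$ for all $u$ and all $b\ne0$;
\item[(ii)] $\sum_S\phi=\mu q^2$ and $\sum_U\phi^2\le\mu qL^2$;
\item[(iii)] $\sum_U\phi^3\le L^3q^{-3}\sum_U\psi^3$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $w(u,b)=\W_C(u,b)/q$ for $b\ne0$, and $w(u,0)=0$. For $f:U\to\mathbb{R}$ let $\hat f(\chi)=\sum_zf(z)(-1)^{\langle\chi,z\rangle}$. Then $\hat r_k=\W_C^k$. Since $\W_C(0,0)=q^2$ and $\W_C(u,0)=0$ for $u\ne0$, we get
\[ \hat\psi=qw^2,\qquad \hat\phi=w^3. \]
In particular $\psi$ and $\phi$ have sum $0$. Parseval's identity gives $\sum w^2=q^2(q-1)$ and $\sum w^4=\mu q^4$, which implies (i). It also gives $\sum_S\phi=q^{-2}\sum w^4$ and $\sum_U\phi^2=q^{-3}\sum w^6$, which implies (ii). Finally, summing over all triples with $\chi_1+\chi_2+\chi_3=0$,
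\[ \sum_U\phi^3=\frac1{q^6}\sum\bigl(w(\chi_1)w(\chi_2)w(\chi_3)\bigr)^3
\le\frac{L^3}{q^6}\sum\bigl(w(\chi_1)w(\chi_2)w(\chi_3)\bigr)^2=\frac{L^3}{q^3}\sum_U\psi^3. \qedhere \]
\end{proof}

Now let $C$ be the bent complement of $F$. By Lemma \ref{div}(i), $L$ is a positive even integer, and hence
\begin{equation}\label{NL}
\N_F=2^{n-1}-2^{m-1}L.
\end{equation}
By Lemma \ref{div}(ii), $r_2(s+s')$ is a positive multiple of $2q$ for $s,s'\in S$. Therefore
\begin{equation}\label{onS}
r_3(s)=\sum_{s'\in S}r_2(s+s')\ge2q^3\qquad\text{for all } s\in S.
\end{equation}

\begin{theorem}\label{general}
Let $F:\V_n\to\V_n$, $n=2m$, be any function with the maximal number of bent components. Then
\[ \N_F\le 2^{n-1}-2^m\left\lceil 2^{\frac m2-1}+\frac14\right\rceil. \]
\end{theorem}
\begin{proof}
By Lemma \ref{div}(ii), the values of $\psi$ are odd integers. So $\psi^2\ge1$ and $\mu\ge1$. Since $\psi\le q-1$ and $\sum_U\psi=0$,
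\begin{equation}\label{upper}
\sum_U\psi^3=\sum_U\psi(\psi^2-1)\le(q-1)(\mu-1)q^3.
\end{equation}
We have $\phi\ge-1$ on $U$, and $\phi\ge1$ on $S$ by \eqref{onS}. Hence $\phi^3+\phi^2$ is nonnegative on $U$ and at least $2\phi$ on $S$. With Lemma \ref{moments}(ii) we obtain
\begin{equation}\label{lower}
\sum_U\phi^3\ge2\sum_S\phi-\sum_U\phi^2\ge\mu q(2q-L^2).
\end{equation}
By Lemma \ref{moments}(iii), the inequalities \eqref{upper} and \eqref{lower} give $\mu q(2q-L^2)\le(q-1)(\mu-1)L^3$. We divide by $\mu$ and apply Lemma \ref{moments}(i):
\[ q(2q-L^2)\le(q-1)L^3-\frac{(q-1)L^3}{\mu}\le(q-1)L^3-q^2L<qL^3-q^2L. \]
Thus
\[ q(L+2)<L^3+L^2=(L+2)(L^2-L+2)-4, \]
so that $q<L^2-L+2$. Both sides are even, hence $q\le L^2-L$, and $L>\sqrt q+\frac12$. As $L/2$ is an integer, the claim follows from \eqref{NL}.
\end{proof}

For $m=1,2,3,5$ the ceiling in Theorem \ref{general} equals $1,2,2,4$, and the bound coincides with \eqref{sharp}.

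\begin{corollary}
For $n\in\{2,4,6,10\}$ the bound \eqref{sharp} holds for all functions with the maximal number of bent components. In particular, their best nonlinearity is $16$ for $n=6$, and $384$ for $n=10$.
\end{corollary}

\begin{remark}
The bound \eqref{old} lies below $2^{n-1}-2^{3m/2-1}$ by less than $2^{m/2-1}$. For Theorem \ref{general} this gap exceeds $2^{m-2}$, and for even $m$ it equals $2^m$. For even $m$ the theorem also follows from \eqref{old} and Lemma \ref{div}(i) alone. For odd $m$ these do not suffice in general. For instance, for $n=10$ they only give $\N_F\le416$.
\end{remark}

\section{Linear structures of the bent complement}
\label{sec3}

For $F=(G,C)$ as in \eqref{normal} consider the subspace
\[ Z_F=\{h\in\V_n\,:\,D_hC\text{ is constant}\} \]
of the common linear structures of the non-bent components. It is isomorphic to the group of translations of $U$ that fix $S$. By Lemma \ref{div}(i), the pairs $(u,v)$ with $|\W_F(u,v)|>q$ form the support of $\W_C$, so they span a space of dimension $3m-\dim Z_F$. Hence $\dim Z_F$ is invariant under CCZ-equivalence.

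The next proposition extends the formulas for the Walsh transform in \cite[Theorem 2]{akmm} and \cite{xo,zpkll}.

\begin{proposition}\label{reduce}
Let $F:\V_n\to\V_n$ have the maximal number of bent components.
\begin{itemize}
\item[(i)] If $F$ is affine on some affine subspace of dimension $m$, then $\dim Z_F\ge m$.
\item[(ii)] If $\dim Z_F\ge m$, then $F$ is EA-equivalent to a function $(G(x,y),H(y))$ of the form \eqref{normal} on $\V_m\times\V_m$, where $H:\V_m\to\V_m$, and $\N_F=2^m\N_H$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $F$ be affine on $x_0+E$, $\dim E=m$, and let $h\in E$ be nonzero. Then $D_hF$ has a constant value $(g,c)$ on $x_0+E$, so $\delta_F(h,(g,c))\ge q$. By Lemma \ref{div}(ii), $\delta_C(h,c)\ge q^2$, that is, $h\in Z_F$.

(ii) The map $h\mapsto D_hC$ from $Z_F$ to $\V_m$ is linear. Adding a linear extension of it to $C$, we make $C$ constant on the cosets of $Z_F$. In suitable coordinates we then have $C(x,y)=H(y)$. So $\W_C((u_1,u_2),b)$ equals $q\W_H(u_2,b)$ if $u_1=0$, and $0$ otherwise. Now use \eqref{NL}.
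\end{proof}

For odd $m$ and $\dim Z_F\ge m$, the bound \eqref{sharp} is thus the Sidelnikov--Chabaud--Vaudenay bound \cite{cv} for $H$. If $Z_F$ is smaller, there is no such function $H$. We then use that the derivatives of $G$ in the directions of $Z_F$ have many collisions.

\begin{theorem}\label{kernel}
Let $F:\V_n\to\V_n$ have the maximal number of bent components, and let $Z$ be a subspace of $Z_F$ with $\zeta$ elements. Then
\[ L^2\ge 2q-\frac{(q-\zeta)(q-2\zeta)}{q-1}. \]
In particular, if $\dim Z_F\ge m-1$, then
\[ \N_F\le2^{n-1}-2^{\frac{n+m-1}{2}}, \]
with equality if and only if all non-bent components are $(m+1)$-plateaued.
\end{theorem}
\begin{proof}
Since $\sum_U\psi=0$, we have
\begin{equation}\label{energy}
q^5(1+\mu)=\sum_Ur_2^2=\sum_{x,x'\in\V_n}\delta_C\bigl(x+x',C(x)+C(x')\bigr).
\end{equation}
Each of the $\zeta q^2$ pairs with $x+x'\in Z$ contributes $q^2$ to the last sum.

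Let $\rho(x,x')$ be the number of $h\in Z$ with $D_hG(x)=D_hG(x')$. For such $h$ we have $D_hF(x)=D_hF(x')$, so that $y=x+h$ and $y=x'+h$ solve
\[ F(y)+F(y+x+x')=F(x)+F(x'). \]
If $x+x'\notin Z$, then these $2\rho(x,x')$ solutions are distinct. By Lemma \ref{div}(ii), the pair $(x,x')$ then contributes at least $2q\rho(x,x')$ to \eqref{energy}.

All components of $G$ are bent, so for $h\ne0$ the derivative $D_hG$ takes each of its $q$ values exactly $q$ times. Hence
\[ \sum_{x,x'}\rho(x,x')=q^4+(\zeta-1)q^3. \]
The pairs with $x+x'\in Z$ account for at most $\zeta^2q^2$ of this sum. Altogether,
\[ q^5(1+\mu)\ge\zeta q^4+2q\bigl(q^4+(\zeta-1)q^3-\zeta^2q^2\bigr), \]
that is,
\begin{equation}\label{mu}
\mu q^2\ge q^2+(3\zeta-2)q-2\zeta^2=2q(q-1)-(q-\zeta)(q-2\zeta).
\end{equation}
Lemma \ref{moments}(i) gives the first claim.

If $\dim Z_F\ge m-1$, we take $\zeta=q/2$ and obtain $L^2\ge2q$, which by \eqref{NL} is the second claim. If $L^2=2q$, then \eqref{mu} forces equality in Lemma \ref{moments}(i), so all components of $C$ are $(m+1)$-plateaued. The converse is clear.
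\end{proof}

\begin{remark}
The value $\zeta=1$ gives $L^2\ge q+2$, which is \eqref{old}. If $\dim Z_F\ge m-j$ for a fixed $j\ge1$, then $L^2\ge(1+3\cdot2^{-j}-2\cdot4^{-j}-o(1))q$ as $m\to\infty$. This is a gain by a constant factor.
\end{remark}

\section{Bent complements of small polynomial degree}
\label{sec4}

In this section we identify $\V_n$ with $\F_q^2$ and $\V_m$ with $\F_q$ by arbitrary $\F_2$-linear isomorphisms, and represent $C$ by a polynomial in $\F_q[x_1,x_2]$. No assumption is made on the degree of $G$. Degree means total degree. Unless stated otherwise, irreducibility and components refer to the algebraic closure. We use the following estimates.

\begin{fact}\label{points}
Let $Q$ be a power of $2$.
\begin{itemize}
\item[(i)] {\rm(Weil, see \cite[Theorem 5.38]{ln})} If $f\in\F_Q[x]$ has odd degree $d$, and $\T$ is the absolute trace, then $|\sum_{x\in\F_Q}(-1)^{\T(f(x))}|\le(d-1)\sqrt Q$.
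\item[(ii)] {\rm(Lang and Weil \cite{lw})} Let $X\subset\A^k$ be a hypersurface over $\F_Q$ of degree at most $d$, exactly $\nu$ of whose components are defined over $\F_Q$. Then $|X(\F_Q)|=\nu Q^{k-1}+O(Q^{k-3/2})$, where the implied constant depends only on $k$ and $d$.
\item[(iii)] {\rm(Cafure and Matera \cite{cm})} If moreover $X$ is irreducible, then $|X(\F_Q)|\le Q^{k-1}+d^2Q^{k-3/2}+5d^{13/3}Q^{k-2}$.
\end{itemize}
\end{fact}

We will apply Lemma \ref{moments} over large extensions of $\F_q$. For this we need a normalization of $C$ whose Walsh coefficients are small over all of them.

\begin{lemma}\label{weil}
Let $C\in\F_q[x_1,x_2]$ have degree at most $d$ and no affine component on $\F_q^2$. Then $C=P(E)+A$, where $A$ is affine over $\F_2$, $P$ is a linearized permutation of $\F_q$, and $E\in\F_q[x_1,x_2]$ has degree at most $d$ and the following property. For every finite extension $\F_Q$ of $\F_q$, the function $E:\F_Q^2\to\F_Q$ satisfies $|\W_E(u,b)|\le2d^2Q^{3/2}$ for all $u$ and all $b\ne0$.
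\end{lemma}
\begin{proof}
Every nonconstant monomial is uniquely of the form $M^{2^i}$, where the monomial $M$ is not a square. Hence $C=A+\sum_MP_M(M)$, where $A$ is affine, $M$ runs through the non-square monomials other than $x_1,x_2$, and the $P_M$ are linearized polynomials, not all zero.

Under composition, the linearized polynomials over $\F_q$ form a ring without zero divisors in which every right ideal is principal \cite{ore}. Let $P$ generate the right ideal generated by the $P_M$. Then $P_M=P\circ R_M$ and $P=\sum_M P_M\circ T_M$ for some linearized $R_M,T_M$, and so $\sum_M R_M\circ T_M$ is the identity. Put $E=\sum_MR_M(M)$. Then $C=P(E)+A$ and $\deg E\le d$. If $P(\F_q)$ were a proper subspace of $\F_q$, then $C$ would have an affine component. So $P$ is a permutation.

Let $\T$ be the absolute trace of $\F_Q$, let $b\in\F_Q^*$, and define $b_M\in\F_Q$ by $\T(bR_M(y))=\T(b_My)$ for all $y\in\F_Q$. Since $\T(by)=\sum_M\T(b_MT_M(y))$, some $b_M$ is nonzero. Hence $\W_E(u,b)=\sum_x(-1)^{\T(f(x))}$, where
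\[ f=\sum_Mb_MM+u_1x_1+u_2x_2 \]
is a nonzero polynomial of degree at most $d$ without square monomials.

By symmetry we may assume that $x_1$ occurs in $f$. Write $f=\sum_jf_j(x_2)x_1^j$ and $\deg_{x_1}f=i2^e$ with $i$ odd. Fix $x_2=y\in\F_Q$. Replacing terms $cx_1^{2j}$ by $\sqrt c\,x_1^j$ does not change the trace, and leads to a polynomial in $x_1$ in which all positive exponents are odd. The $2^e$-th power of its coefficient of $x_1^i$ is
\[ g(y)=\sum_{k=0}^ef_{i2^k}(y)^{2^{e-k}}. \]
The polynomial $g$ has degree at most $d^2$, and it is nonzero. This is clear if $e=0$. If $e>0$, then $f_{i2^e}$ is nonzero and has only odd exponents, while the other summands are squares. For the $y$ with $g(y)\ne0$ we apply Fact \ref{points}(i) to the sum over $x_1$. This gives $|\W_E(u,b)|\le dQ^{3/2}+d^2Q$.
\end{proof}

\begin{theorem}\label{lowdeg}
Let $F:\V_n\to\V_n$ have the maximal number of bent components and $\N_F>0$. If the bent complement is given by a polynomial in $\F_q[x_1,x_2]$ of degree $d\le2^{m/5-1}$, then $\dim Z_F\ge m$. In particular, $\N_F=2^m\N_H$ for a function $H:\V_m\to\V_m$.
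\end{theorem}
\begin{proof}
Replacing $C$ by the polynomial $E$ of Lemma \ref{weil} preserves \eqref{normal} and $Z_F$. So we assume $C=E$. Consider the morphism
\[ \sigma:\A^6\to\A^3,\qquad (x,y,z)\mapsto\bigl(x+y+z,\;C(x)+C(y)+C(z)\bigr), \]
where $x,y,z\in\A^2$. Its fibre over $(h,c)$ is isomorphic to the zero set of $C(x)+C(y)+C(x+y+h)+c$ in $\A^4$. If this polynomial were constant, then setting $y=0$ would show that $D_hC$ is constant. Then $C+C(0)$ would be additive, contrary to $\N_F>0$. Hence $\sigma$ is surjective, and every fibre is a hypersurface in $\A^4$ of degree at most $d$.

\smallskip
{\it Step 1.} Let $\Sigma\subset\A^3$ be the graph of the polynomial $C$. We show that $X=\sigma^{-1}(\Sigma)$ has at least two components. The set $X$ is a hypersurface in $\A^6$ of degree at most $d$, defined over $\F_q$. By \eqref{onS} we have $|X(\F_q)|=\sum_Sr_3\ge2q^5$. If $X$ were irreducible, then Fact \ref{points}(iii) and $d\le q^{1/5}/2$ would give
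\[ |X(\F_q)|\le q^5+d^2q^{9/2}+5d^{13/3}q^4\le\tfrac32q^5, \]
a contradiction.

\smallskip
For the rest of the proof, $C$ is fixed and $Q$ is a power of $q$. The symbols $U$, $r_k$, $\psi$, $\phi$, $\mu$, $L$ now refer to the function $C:\F_Q^2\to\F_Q$, so that Lemma \ref{moments} holds with $Q$ in place of $q$. Implied constants do not depend on $Q$. By Lemma \ref{weil} we have $L=O(Q^{1/2})$. By Fact \ref{points}(ii), uniformly for $p\in U=\F_Q^3$,
\begin{equation}\label{nu}
\phi(p)=\nu(p)-1+O(Q^{-1/2}),
\end{equation}
where $\nu(p)\in\{0,\ldots,d\}$ is the number of components of $\sigma^{-1}(p)$ defined over $\F_Q$.

\smallskip
{\it Step 2.} We show that the fibres of $\sigma$ over a dense open set are irreducible. The fibre product $Y=\{(\xi,\xi'):\sigma(\xi)=\sigma(\xi')\}$ is isomorphic to a hypersurface in $\A^{10}$. Lemma \ref{moments}(i),(ii) gives $\sum_U\phi^2\le L^4=O(Q^2)$, hence
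\[ |Y(\F_Q)|=\sum_Ur_3^2=Q^6\Bigl(Q^3+\sum_U\phi^2\Bigr)=Q^9+O(Q^8). \]
As this holds for all $Q$, Fact \ref{points}(ii) shows that $Y$ is irreducible.

Let $T$ be the generic fibre of $\sigma$ over the function field $K$ of $\A^3$, and let $T_1,\ldots,T_l$ be its components over $\overline K$. The generic fibre $T\times_KT$ of $Y\to\A^3$ is irreducible over $K$. So the absolute Galois group of $K$ permutes the products $T_i\times T_j$ transitively. It maps $T_1\times T_1$ only to products $T_i\times T_i$, hence $l=1$. Geometric irreducibility extends from the generic fibre to the fibres over a dense open set \cite[9.7.7]{ega}. Thus there is a hypersurface $B\subset\A^3$, which we choose to contain $\Sigma$, such that $\nu(p)=1$ for all $p\notin B$.

\smallskip
{\it Step 3.} We bound $\sum_U\phi^3$ from below. Let $B$ have $k$ components. Their preimages under $\sigma$ are hypersurfaces in $\A^6$. No two of these share a component, since the preimage of a curve has dimension $4$. By Step 1, $\sigma^{-1}(B)$ therefore has at least $k+1$ components. From now on let $Q$ tend to infinity through values for which all components of $B$ and of $\sigma^{-1}(B)$ are defined over $\F_Q$. By Fact \ref{points}(ii),
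\[ \sum_{B(\F_Q)}\phi=Q^{-3}|\sigma^{-1}(B)(\F_Q)|-|B(\F_Q)|\ge Q^2-O(Q^{3/2}). \]
Every integer $j\ge-1$ satisfies $j^3\ge j$. So by \eqref{nu} we have $\phi^3\ge\phi-O(Q^{-1/2})$ at the $O(Q^2)$ points of $B(\F_Q)$, and $\phi^3=O(Q^{-3/2})$ at all other points. Hence $\sum_U\phi^3\ge Q^2-O(Q^{3/2})$. By Lemma \ref{moments}(iii) there is a constant $\varepsilon>0$ such that for large $Q$
\begin{equation}\label{big}
\sum_U\psi^3\ge\varepsilon Q^{7/2}.
\end{equation}

\smallskip
{\it Step 4.} Let $\mathcal Z$ be the set of $h\in\overline\F_q^{\,2}$ for which $D_hC$ is a constant polynomial. It is a closed subgroup of the additive group $\A^2$, defined over $\F_q$. Let $h\in\F_Q^2$. If $h\notin\mathcal Z$, then $r_2(h,c)\le dQ$, and so $\psi(h,c)<d$ for all $c$. If $h\in\mathcal Z$, then $\sum_c\psi(h,c)^3\le Q^3$. Hence
\[ \sum_U\psi^3\le\bigl(d^3+|\mathcal Z(\F_Q)|\bigr)Q^3, \]
and by \eqref{big} the group $\mathcal Z$ is infinite. Its identity component is a connected unipotent group of dimension $e\ge1$ over the perfect field $\F_q$. Such a group is isomorphic to $\A^e$ as a variety over $\F_q$, see \cite[Chapter 14]{spr}. Therefore $|Z_F|\ge|\mathcal Z(\F_q)|\ge q$. The last claim is Proposition \ref{reduce}(ii).
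\end{proof}

We summarize the consequences of Proposition \ref{reduce} and Theorems \ref{kernel} and \ref{lowdeg} for odd $m$.

\begin{corollary}\label{summary}
Let $m$ be odd, and let $F:\V_n\to\V_n$ have the maximal number of bent components. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\dim Z_F\ge m-1$;
\item[(ii)] $F$ is affine on an affine subspace of dimension $m$;
\item[(iii)] the bent complement is a polynomial in $\F_q[x_1,x_2]$ of degree at most $2^{m/5-1}$.
\end{itemize}
Then $\N_F\le2^{n-1}-2^{\lfloor\frac{n+m}{2}\rfloor}$, and the inequality is strict if $F$ is not plateaued.
\end{corollary}

\section{Further constructions and remarks}
\label{sec5}

In the constructions of \cite{akmm,mztz,ppmb,xo,zpkll} the bent complement depends on at most $m$ linear forms, so that $\dim Z_F\ge m$. We show that this is not forced. The following lemma is an instance of a known principle: one may add to a bent function any function of linear forms along which its dual is affine, see \cite{tang} and \cite[Section 4]{xo}. We include a direct proof.

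\begin{lemma}\label{add}
Let $V$ be a vector space over $\F_{2^s}$, and let $R:V\to\F_{2^s}$ be a quadratic form over $\F_{2^s}$ such that $\T_s(R)$ is bent. Then $\T_s(R)+\kappa\circ\ell$ is bent for every $\F_{2^s}$-linear form $\ell$ on $V$ and every $\kappa:\F_{2^s}\to\F_2$.
\end{lemma}
\begin{proof}
The polar form $\beta$ of $R$ is alternating and nondegenerate. Up to a constant, the derivative in the direction $h\ne0$ is
\[ \T_s(\beta(h,x))+\kappa(\ell(x)+\ell(h))+\kappa(\ell(x)). \]
If $\beta(h,\cdot)$ is not a multiple of $\ell$, then this function is balanced on every coset of $\ker\ell$. Otherwise $\beta(h,\cdot)$ is a nonzero multiple of $\ell$, and $\beta(h,h)=0$ gives $\ell(h)=0$. The last two terms then cancel, and the first is balanced.
\end{proof}

\begin{example}\label{ex}
Let $s$ divide $m$, $1<s<m$, and define on $\F_q^2$
\[ F(x,y)=\bigl(xy,\;y^{2^s+1}+\T^m_s(x)^3\bigr). \]
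For $a\ne0$, the function $\T_m(axy+by^{2^s+1})$ is a Maiorana--McFarland bent function, and it is the trace of a quadratic form over $\F_{2^s}$. By Lemma \ref{add}, $F$ has the maximal number of bent components. The derivatives of $y^{2^s+1}$ on $\F_q$, and of the cube on $\F_{2^s}$, are nonconstant in all nonzero directions. Hence $Z_F=\ker\T^m_s\times\{0\}$ has dimension $m-s$. So $F$ is not CCZ-equivalent to a function with $\dim Z_F\ge m$.

Now let $s=2$ and $m\equiv2\bmod4$, $m\ge6$. Then all components of the Gold function $y^5$ are $2$-plateaued. As $\T^m_2(x)^3$ is a quadratic Boolean function of rank $2$, the component $\T_m(by^5)+\T_m(b)\T^m_2(x)^3$, $b\neq0$, is $(m+2)$-plateaued if $\T_m(b)=0$, and $m$-plateaued otherwise. Thus $F$ attains \eqref{sharp}. These are new functions of the kind asked for in \cite[Question 1]{akmm}.
\end{example}

We turn to $t<m$. If $\dim Z_F\ge m$, then Parseval's identity gives $\N_F\le2^{n-1}-2^{3m/2-1}$ for every $t\ge1$. Applying Lemma \ref{add} along a tower of subfields, we obtain a much larger nonlinearity.

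\begin{theorem}\label{tower}
Let $m=2^it$ with $i\ge0$. Then there is a quadratic function $F:\V_n\to\V_{m+t}$ with the maximal number $2^{m+t}-2^t$ of bent components and
\[ \N_F=2^{n-1}-2^{\lfloor\frac{n+t}{2}\rfloor}. \]
If $n$ is a power of $2$, then the best nonlinearity of a function $\V_n\to\V_{m+1}$ with the maximal number of bent components is exactly $2^{n-1}-2^m$.
\end{theorem}
\begin{proof}
For $s=m,m/2,\ldots,t$ we construct a quadratic form $R_s$ over $\F_{2^s}$ on $V=\F_q^2$ with two properties:
\begin{itemize}
\item[(a)] the radical of the polar form of $R_s$ has dimension $2$ over $\F_{2^s}$;
\item[(b)] $\T_m(axy)+\T_s(bR_s(x,y))$ is bent for all $a\in\F_q^*$ and $b\in\F_{2^s}$.
\end{itemize}
Given $R_s$, we write $V=V_0\oplus\F_{2^s}e_1\oplus\F_{2^s}e_2$ over $\F_{2^s}$, where $e_1,e_2$ span the radical, and we denote by $\ell_s$ the coordinate of $e_1$.

We start with $R_m=0$. Given $R_{2s}$, put
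\[ R_s=\T^{2s}_s(R_{2s})+\ell_{2s}^{2^s+1}. \]
The decomposition of $V$ belonging to $R_{2s}$ is orthogonal for the polar form of $R_s$. This form is nondegenerate on $V_0$ and on $\F_{2^{2s}}e_1$, and zero on $\F_{2^{2s}}e_2$, which shows (a). Property (b) follows from Lemma \ref{add}, applied over $\F_{2^{2s}}$ to the form $\T^m_{2s}(axy)+bR_{2s}$.

Now let $F=(xy,C)$ with $C=R_t+\ell_t^3$. By (b) and Lemma \ref{add}, $F$ satisfies \eqref{normal}. For $b\in\F_{2^t}^*$, the component $\T_t(bC)$ is, up to a linear function, the direct sum of a bent function on $V_0$, the function $\T_t(b\lambda^3)$ of the coordinate $\lambda$ of $e_1$, and the zero function on $\F_{2^t}e_2$. The largest absolute Walsh coefficient of the components of $\lambda^3$ on $\F_{2^t}$ is $2^{\lfloor t/2\rfloor+1}$. Hence that of $C$ is $2^{m-t}\cdot2^{\lfloor t/2\rfloor+1}\cdot2^t$, which gives $\N_F$.

For $t=1$ we get $\N_F=2^{n-1}-2^m$. By Lemma \ref{div}(i) this is optimal.
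\end{proof}

We close with what remains open. For every $H:\F_q\to\F_q$, the function $(xy,H(y))$ has the maximal number of bent components \cite{zpkll} and nonlinearity $2^m\N_H$. So for even $m$, a proof of \eqref{sharp} for all $F$ would show that $\N_H\le2^{m-1}-2^{m/2}$ for all $H$, which is a long-standing conjecture. For odd $m$ there is no such obstacle. \\[.3em]
{\it Question 1:} Does $\mu q^2\ge2q(q-1)$ hold for the bent complement of every function $\V_n\to\V_n$ with the maximal number of bent components? \\[.3em]
By \eqref{mu} it holds if $\dim Z_F\ge m-1$. By Lemma \ref{moments}(i), a positive answer would prove \eqref{sharp} for all odd $m$. \\[.3em]
{\it Question 2:} Is the nonlinearity in Theorem \ref{tower} optimal among plateaued functions for $1<t<m$? Can it be reached if $m/t$ is not a power of $2$?

\end{document}
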